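\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathcal]{eucal}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{recollection}[thm]{Recollection}

\newcommand{\op}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\Xss}{X^{\rm ss}}
\newcommand{\RHom}{\op{RHom}}
\newcommand{\RInd}{\op{RInd}}
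\newcommand{\Pic}{\op{Pic}}
\newcommand{\res}{\op{res}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\title{A short proof of the magic window theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-symmetric representation $X$ of a reductive group, Halpern-Leistner and Sam identified the derived category of a Deligne--Mumford GIT quotient of $X$ with a ``magic window,'' the category generated by the equivariant vector bundles whose weights lie in a certain polytope. We give a short proof of their theorem.

Both halves of the proof come from one observation: when a zonotope slides along a general line in the weight space of a maximal torus, Koszul complexes match the weights which enter it with the weights which leave it. Sliding toward a given weight proves generation, and sliding in the direction of the stability parameter reduces full faithfulness to Serre vanishing. We use neither a stratification of the unstable locus, nor the quantization theorem, nor the \v{S}penko--Van den Bergh algorithm, and we do not need the genericity hypothesis on $X$ in the original statement.
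\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conjecture of Bondal--Orlov and Kawamata \cite{BondalOrlov,Kawamata} predicts that K-equivalent smooth varieties have equivalent derived categories. When both varieties are geometric invariant theory (GIT) quotients of the same $G$-variety $X$, one can try to prove this by finding a single subcategory of $\Db(X/G)$, called a window, which restricts to an equivalence on each quotient. The method goes back to \cite{HHP,Segal} and was developed in general in \cite{HL,BFK}.

Halpern-Leistner and Sam \cite{HLS} found such windows for a large class of linear actions. Let $X$ be a representation of a split reductive group $G$ in characteristic $0$. Let $M$ and $N$ be the character and cocharacter lattices of a maximal torus, and let $\beta_1,\dots,\beta_d \in M$ be the weights of $X^\vee$, listed with multiplicity. Following \cite{SVdB}, call $X$ \df{quasi-symmetric} if the $\beta_i$ on each line through the origin of $M_\bR$ add up to $0$. With $\alpha$ running over the roots of $G$, put
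\begin{align*}
\eta_\lambda &= \sum_i \max(0,\pair{\lambda}{\beta_i}) - \sum_\alpha \max(0,\pair{\lambda}{\alpha}),\\
\ol{\nabla} &= \{\chi \in M_\bR \mid |\pair{\lambda}{\chi}| \le \eta_\lambda/2 \text{ for all } \lambda \in N\}.
\end{align*}
For a real character $\delta$ of $G$, the \df{magic window} $\cM(\delta+\ol{\nabla})$ is the thick subcategory of $\Db(X/G)$ generated by the bundles $\cO_X \otimes U$, where $U$ is a representation of $G$ all of whose weights lie in $\delta + \ol{\nabla}$. The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Theorem~\ref{thm:main}]
Suppose that $X$ is quasi-symmetric and that no point of $M$ lies on the boundary of $\delta+\ol{\nabla}$. For every real character $\ell$ of $G$, restriction
\[
\cM(\delta+\ol{\nabla}) \to \Db(\Xss(\ell)/G)
\]
is fully faithful, and it is an equivalence if $\Xss(\ell) = X^{\rm s}(\ell)$.
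\end{thm}

This is \cite[Theorem 3.2]{HLS} with one hypothesis removed: the equivalence is proved there assuming that some real character of $G$ is parallel to no facet of the zonotope of $X$. We do not claim that removing this hypothesis produces new examples. Our contribution is the proof.

The argument in \cite{HLS} has two independent parts. Full faithfulness is deduced from the window theorem of \cite{HL}, which rests on the Kempf--Ness stratification and an extension of Teleman's quantization theorem \cite{Teleman}. Generation is proved by adapting an algorithm of \v{S}penko and Van den Bergh \cite{SVdB}. One perturbs $\ell$, constructs two families of complexes, and runs a double induction on two numerical invariants of a weight.

Later work offers alternatives to each part. Halpern-Leistner and Kemboi \cite{HLK} prove full faithfulness for related windows by adapting Van den Bergh's analysis of local cohomology along the unstable locus \cite{VdB}. Bu, P\u{a}durariu, and Toda \cite{BPT} construct semiorthogonal decompositions of $\Db(X/G)$ ordered by a single quadratic norm, which greatly simplifies the combinatorics of \cite{SVdB}. Their decompositions do not involve $\ell$, so the comparison of morphisms on $X$ and on $\Xss(\ell)$ remains a separate problem. All the solutions of that problem which we know for non-abelian $G$ require a study of how the unstable locus is put together.

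\subsection{One argument for both halves}

We replace both parts by a single elementary statement, Proposition~\ref{prop:slide}. After a shift by $\rho$, the generators of the window are indexed by lattice points of a zonotope $\delta + Z$. We move this zonotope along a line in general position in $M_\bR$, \emph{without keeping it invariant under the Weyl group}. At any moment, lattice points then occur on at most one pair of opposite facets. Each entering point is joined to a leaving point by a Koszul complex, and all other terms of that complex come from the interior.

If $\Xss(\ell)=X^{\rm s}(\ell)$, these complexes can always be chosen to be exact on $\Xss(\ell)$. The zonotope can be moved over any weight, so the window generates. For any $\ell$, the complexes met when moving in the direction of $\ell$ can be chosen to be both exact on $\Xss(\ell)$ and right orthogonal to the initial window. So in testing full faithfulness we may twist the target by a large multiple of $\ell$, and then Serre vanishing applies. Apart from generalities on derived categories and convex polytopes, we quote only Hilbert's finiteness and syzygy theorems, the Hilbert--Mumford criterion, Serre vanishing, and the Borel--Weil--Bott theorem.

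Several ingredients are borrowed, although we prove what we use. The complexes of Proposition~\ref{prop:koszul} and the bound on their weights are from \cite[\S 11]{SVdB}, and are an instance of the geometric technique of \cite{Weyman}. Lemma~\ref{lem:nabla} is a variant of \cite[Lemma 2.9]{HLS}. Shifting a window by Koszul complexes goes back to \cite{HHP,Segal,DonovanSegal}, and for tori the idea of proving generation by moving a polytope appears in work of Borisov and Hua \cite{BorisovHua}. Our hyperplane arrangement in $M_\bR$ occurs in \cite[\S 4]{SVdBSchober}, and wall crossings between Weyl-invariant windows are studied there and in \cite{HLS,HaraHirano}. To our knowledge, the new points are the use of non-invariant windows for non-abelian $G$, and the deduction of full faithfulness from Serre vanishing by the same motion.

\subsection{Notation} \label{sec:notation}

The base field $k$ has characteristic $0$, and points of varieties are geometric points. The group $G$ need not be connected. Choose a split maximal torus $T$ and a Borel subgroup $B \supset T$ of the identity component $G^\circ$. The roots of $B$ are taken to be negative, $\rho$ is half the sum of the positive roots, and $W$ is the Weyl group of $G^\circ$. The character group of $G$ is $\Pic(BG)$, and a real character is an element of $\Pic(BG)_\bR \subset M_\bR^W$. We write $k_\chi$ for the one-dimensional representation with character $\chi$. Subcategories are full and closed under isomorphism.

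Fix linear coordinates on $X$ of weights $\beta_1,\dots,\beta_d$. For $S \subset \{1,\dots,d\}$ and $\lambda \in N$, put
\[
\beta_S = \sum_{i \in S} \beta_i, \qquad I(\lambda) = \{ i \mid \pair{\lambda}{\beta_i} > 0\}.
\]
The coordinates indexed by $I(\lambda)$ cut out the subspace $X^{\lambda \ge 0}$ of points $p$ for which $\lim_{t \to 0} \lambda(t) p$ exists. The semistable locus of a real character $\ell$ is
\begin{equation} \label{eqn:ss}
\Xss(\ell) = X \setminus \bigcup_{\lambda \in N,\ \pair{\lambda}{\ell} < 0} G \cdot X^{\lambda \ge 0}.
\end{equation}
The opposite sign convention exchanges $\ell$ and $-\ell$, which does not affect the theorem. As in \cite{HLS}, the condition $\Xss(\ell) = X^{\rm s}(\ell)$ means that all points of $\Xss(\ell)$ have finite stabilizers. Quotients are stacks, and $\res \colon \Db(X/G) \to \Db(\Xss(\ell)/G)$ is restriction.

\section{Zonotopes and semistable points} \label{sec:zonotope}

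In this section $G$ is connected and $X$ is quasi-symmetric. Consider the Minkowski sum
\[
Z = \sum_i [0,\tfrac12]\,\beta_i \subset M_\bR,
\]
which is denoted $\frac12\ol{\Sigma}$ in \cite{HLS}. It is a $W$-invariant rational polytope, and $Z = -Z$ because $\sum_i \beta_i = 0$. For $\lambda \in N$, let $F_\lambda$ be the face of $Z$ on which $\lambda$ is smallest.

\begin{lem} \label{lem:cube}
We have $F_\lambda + \beta_S \subset Z$ for all $S \subset I(\lambda)$, and $F_\lambda + \beta_{I(\lambda)} = F_{-\lambda}$.
\end{lem}

\begin{proof}
Take a line through the origin on which $\lambda$ is nonzero, and let $b$ be the sum of the $\beta_i$ on this line with $i \in I(\lambda)$. By quasi-symmetry the other weights on the line add up to $-b$, so the line contributes the summand $[-\frac12,\frac12]\,b$ to $Z$. Therefore
\[
Z = Z_0 + \sum_{i \in I(\lambda)} [-\tfrac12,\tfrac12]\,\beta_i,
\]
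where $Z_0$ is the contribution of the weights killed by $\lambda$. Thus $F_{\pm\lambda} = Z_0 \mp \frac12 \beta_{I(\lambda)}$, and both claims follow.
\end{proof}

\subsection{Comparison with the polytope \texorpdfstring{$\ol{\nabla}$}{nabla}}

We index representations by the $W$-stable set $\Lambda = \rho + M$. Call $x \in \Lambda$ \df{regular} if its stabilizer in $W$ is trivial. In that case there is a unique dominant $\chi \in M$ with $\chi + \rho \in Wx$, and we let $V_x$ be the irreducible representation of highest weight $\chi$. If $x$ is not regular, we set $V_x = 0$. Thus $V_{wx} = V_x$ for $w \in W$, and $\op{Hom}_G(V_y,V_x) = 0$ unless $x \in Wy$.

\begin{lem} \label{lem:nabla}
Let $\delta$ be a real character with $\partial(\delta+\ol{\nabla}) \cap M = \emptyset$, and let $\Xi$ be the set of regular points of $\Lambda \cap (\delta+Z)$. Then the $V_x$ with $x \in \Xi$ are exactly the irreducible representations whose weights lie in $\delta+\ol{\nabla}$, and $\Xi$ lies in the interior of $\delta + Z$.
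\end{lem}

\begin{proof}
The maximum of $\lambda \in N$ on $Z$ is $h(\lambda) = \frac12\pair{\lambda}{\beta_{I(\lambda)}}$. Hence
\[
\eta_\lambda/2 = h(\lambda) - \tfrac12 \sum_{\alpha > 0} |\pair{\lambda}{\alpha}| \le h(\lambda) - \pair{\lambda}{\rho},
\]
with equality when $\lambda$ is dominant. In particular $\rho + \ol{\nabla} \subset Z$. By $W$-invariance it is enough to consider points $x = \chi+\rho$ with $\chi \in M$ dominant.

Suppose that $x \in \delta+Z$. For every weight $\mu$ of $V_x$ and every dominant $\lambda$ we have
\[
\pair{\lambda}{\mu - \delta} \le \pair{\lambda}{\chi-\delta} \le h(\lambda) - \pair{\lambda}{\rho} = \eta_\lambda/2.
\]
Since $\delta$, $\eta$, and the set of weights of $V_x$ are $W$-invariant, $\pair{\lambda}{\mu-\delta} \le \eta_\lambda/2$ for all $\lambda \in N$. As $\eta_{-\lambda} = \eta_\lambda$, the weights of $V_x$ lie in $\delta+\ol{\nabla}$.

Conversely, suppose that the weights of $V_x$ lie in $\delta+\ol{\nabla}$. By the hypothesis on $\delta$, the weight $\chi$ is interior to $\delta+\ol{\nabla}$, so $x=\chi+\rho$ is interior to $\delta+Z$.
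\end{proof}

\subsection{Semistable points}

For $\ell \in \Pic(BG)$, let $A = \bigoplus_{n \ge 0} (k[X] \otimes k_{n\ell})^G$ be the graded ring of semi-invariants. We use three classical facts.

\begin{recollection} \label{rec:classical}
\leavevmode
\begin{enumerate}[\rm (a)]
\item (Hilbert) If $G$ acts linearly on a polynomial ring $R$ and $U$ is a finite dimensional representation, then $R^G$ is a finitely generated algebra and $(R \otimes U)^G$ is a finitely generated $R^G$-module.
\item (Hilbert--Mumford, see \cite[Proposition 2.5]{King}) For $\ell \in \Pic(BG)$, the set $\Xss(\ell)$ is the union of the open sets $\{f \ne 0\}$, where $f \in A$ is homogeneous of positive degree.
\item (Serre vanishing, see \cite[Proposition 15.1.5]{BrodmannSharp}) If $L$ is a finitely generated graded module over a nonnegatively graded Noetherian ring $A$, then there is an $n_0$ such that the local cohomology ${\rm H}^i_{A_+}(L)_n$ vanishes for all $i$ and all $n \ge n_0$.
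\end{enumerate}
\end{recollection}

The next lemma puts these facts in the form that we need.

\begin{lem} \label{lem:git}
\leavevmode
\begin{enumerate}[\rm (a)]
\item Every real character has the same semistable locus as some element of $\Pic(BG)$.
\item Let $\ell \in \Pic(BG)$ satisfy $\Xss(\ell) = X^{\rm s}(\ell)$. Then $X^{\lambda \ge 0} \cap \Xss(\ell) = \emptyset$ for every nonzero $\lambda \in N$ with $\pair{\lambda}{\ell} \le 0$.
\item Let $\ell \in \Pic(BG)$, let $U$ and $U'$ be finite dimensional representations, and put $P = \cO_X \otimes U$ and $Q_n = \cO_X \otimes U' \otimes k_{n\ell}$. Then $\RHom(P,Q_n) \to \RHom(\res P, \res Q_n)$ is an isomorphism for $n \gg 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a point of $X$ whose nonzero coordinates are indexed by $J$. By Farkas' lemma, it lies in some $X^{\lambda \ge 0}$ with $\pair{\lambda}{\ell}<0$ if and only if $\ell$ is outside the cone spanned by $\{-\beta_j \mid j \in J\}$. So by \eqref{eqn:ss}, $\Xss(\ell)$ depends only on the signs ($+$, $0$, or $-$) of finitely many rational linear forms at $\ell$. The same signs occur at a rational point of $\Pic(BG)_\bR$, and we can clear denominators.

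(b) By \eqref{eqn:ss} we may assume that $\pair{\lambda}{\ell} = 0$. Then every homogeneous $f \in A_+$ is invariant under $\lambda$, so it has the same value at $p \in X^{\lambda \ge 0}$ as at $p_0 = \lim_{t \to 0} \lambda(t)p$. The point $p_0$ is fixed by $\lambda$, so it is not semistable. Hence $f(p) = f(p_0) = 0$.

(c) Put $L_n = (k[X] \otimes U^\vee \otimes U' \otimes k_{n\ell})^G$ and $L = \bigoplus_{n \ge 0} L_n$. By Hilbert's theorem for $R=k[X] \otimes \op{Sym}(k_\ell)$, the ring $A$ is Noetherian and $L$ is a finitely generated $A$-module. Choose homogeneous generators $f_1,\dots,f_r$ of $A_+$, so that the $G$-stable affine open sets $\{f_i \ne 0\}$ cover $\Xss(\ell)$. Since taking invariants is exact, our map is the degree $n$ part of the natural map from $L$ to the \v{C}ech complex $\bigoplus_i L_{f_i} \to \bigoplus_{i<j} L_{f_if_j} \to \cdots$. Up to a shift, its cone has cohomology ${\rm H}^\bullet_{A_+}(L)_n$, which vanishes for $n \gg 0$.
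\end{proof}

\section{The main theorem}

\begin{thm} \label{thm:main}
Suppose that $X$ is quasi-symmetric, and fix $\delta \in \Pic(BG)_\bR$ with $\partial(\delta+\ol{\nabla}) \cap M = \emptyset$. For every $\ell \in \Pic(BG)_\bR$, the functor
\[
\res \colon \cM(\delta+\ol{\nabla}) \to \Db(\Xss(\ell)/G)
\]
is fully faithful. If $\Xss(\ell) = X^{\rm s}(\ell)$, it is also essentially surjective.\footnote{Restriction is a dg-functor, so it is then an equivalence of dg-categories as well.}
\end{thm}

The proof occupies the rest of this section. We assume that $G$ is connected until its last step.

\subsection{Koszul complexes in \texorpdfstring{$\Db(X/G)$}{Db(X/G)}}

For $x \in \Lambda$, put $P_x = \cO_X \otimes V_x$. Our indexing is chosen to suit the following statement.

\begin{recollection}[Borel--Weil--Bott, see {\cite[II.5.5]{Jantzen}}]
For every $x \in \Lambda$, the complex $\RInd_B^G(k_{x-\rho}) = {\rm R}\Gamma(G/B, G \times_B k_{x-\rho})$ is isomorphic to a shift of $V_x$.
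\end{recollection}

Say that an object $C$ is \df{built from} a finite family $(Q_j)$ if $C$ is an iterated extension of shifts of the $Q_j$, with each index $j$ used exactly once. In this situation, a triangulated subcategory which contains $C$, and contains $Q_j$ for all indices but one, also contains the remaining $Q_j$.

\begin{prop} \label{prop:koszul}
For $\lambda \in N$ and $x \in \Lambda$ there is an object $C_{\lambda,x} \in \Db(X/G)$ such that:
\begin{enumerate}[\rm (a)]
\item $C_{\lambda,x}$ is built from the family $(P_{x+\beta_S})_{S \subset I(\lambda)}$;
\item $C_{\lambda,x}$ is supported on $G \cdot X^{\lambda \ge 0}$;
\item $\RHom(P_y, C_{\lambda,x}) = 0$ if $y \in \Lambda$ and $\pair{\lambda}{x} < \pair{\lambda}{wy}$ for all $w \in W$.
\end{enumerate}
\end{prop}

\begin{proof}
The three conditions are unchanged when $(\lambda,x)$ is replaced by $(w\lambda,wx)$ with $w \in W$, so we may assume that $\lambda$ is anti-dominant. Then $X^{\lambda \ge 0}$ is $B$-stable. Let $\pi \colon X/B \to X/G$ be the projection, which is proper with fiber $G/B$, and define
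\[
C_{\lambda,x} = {\rm R}\pi_*(\cO_{X^{\lambda \ge 0}} \otimes k_{x-\rho}).
\]
Property (b) is immediate.

For (a), let $K \subset X^\vee$ be the annihilator of $X^{\lambda \ge 0}$. The Koszul complex $\cO_X \otimes \bigwedge^\bullet K$ resolves $\cO_{X^{\lambda \ge 0}}$, and the $B$-module $\bigwedge^p K$ has a filtration with one quotient $k_{\beta_S}$ for each $p$-element subset $S \subset I(\lambda)$. So $\cO_{X^{\lambda \ge 0}} \otimes k_{x-\rho}$ is built from the line bundles $\cO_X \otimes k_{x+\beta_S-\rho}$. By flat base change and Borel--Weil--Bott, ${\rm R}\pi_*$ sends such a line bundle to a shift of $P_{x+\beta_S}$.

For (c), we have
\[
\RHom(P_y,C_{\lambda,x}) = \op{Hom}_G\big(V_y, \RInd_B^G(k[X^{\lambda \ge 0}] \otimes k_{x-\rho})\big).
\]
The weights of $k[X^{\lambda \ge 0}]$ pair nonpositively with $\lambda$. So in each polynomial degree, the $B$-module $k[X^{\lambda \ge 0}] \otimes k_{x-\rho}$ has a finite filtration with quotients $k_{z-\rho}$, where $\pair{\lambda}{z} \le \pair{\lambda}{x}$. Such a quotient contributes a shift of $\op{Hom}_G(V_y,V_z)$, which is zero because $z \notin Wy$.
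\end{proof}

\subsection{Sliding the window} \label{sec:slide}

Assume in this subsection that $Z$ has nonempty interior. For any $v \in M_\bR$, not necessarily $W$-invariant, consider the finite collection
\[
\cP(v) = \{ P_x \mid x \in \Lambda \cap (v+Z) \}.
\]
A \df{wall} is a hyperplane $x - H \subset M_\bR$, where $x \in \Lambda$ and $H$ is the affine span of a facet of $Z$. Thus, if a facet of $v+Z$ meets $\Lambda$, then $v$ lies on a wall parallel to that facet. A \df{normal} to a wall is a nonzero $\lambda \in N$ which is constant on it. Normals exist because $Z$ is rational, and if $\lambda$ is a normal then so is $-\lambda$.

Given $u \in M_\bR$, call $v$ \df{general for $u$} if $v$ lies on no wall and no point of $v + \bR u$ lies on two distinct walls. Such $v$ are dense. Indeed, there are countably many walls and any two of them meet in codimension $2$ or not at all, so the excluded points lie in countably many hyperplanes.

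\begin{prop} \label{prop:slide}
Let $\cT \subset \Db(X/G)$ be a triangulated subcategory, and let $\sigma \subset M_\bR$ be a line segment, no point of which lies on two distinct walls. Assume:
\begin{itemize}
\item[$(*)$] whenever $v \in \sigma$ lies on a wall, that wall has a normal $\lambda$ such that $C_{\lambda,x} \in \cT$ for all $x \in \Lambda \cap (v + F_\lambda)$.
\end{itemize}
If $\cP(v) \subset \cT$ for one $v \in \sigma$, then $\cP(v) \subset \cT$ for all $v \in \sigma$.
\end{prop}

\begin{proof}
We show that the condition $\cP(v) \subset \cT$ is locally constant on $\sigma$. Fix $v \in \sigma$, and let $E_0$ be the set of points of $\Lambda$ in the interior of $v+Z$. As $\Lambda$ is discrete and $Z$ is compact,
\[
E_0 \subset \Lambda \cap (v'+Z) \subset \Lambda \cap (v+Z)
\]
for all $v'$ near $v$. If $v$ lies on no wall, these sets are equal and we are done.

Otherwise, take $\lambda$ as in $(*)$, and put $E = \Lambda \cap (v+F_\lambda)$ and $E' = \Lambda \cap (v+F_{-\lambda})$. Since $v$ lies on only one wall, no facet of $v+Z$ other than $v+F_{\pm\lambda}$ meets $\Lambda$. So for $v'$ near $v$, the set $\Lambda \cap (v'+Z)$ is
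\begin{equation} \label{eqn:three}
E_0 \cup E, \qquad E_0 \cup E \cup E', \qquad \text{or} \qquad E_0 \cup E',
\end{equation}
according as $\pair{\lambda}{v'-v}$ is negative, zero, or positive.

By Lemma~\ref{lem:cube}, $x \mapsto x' = x + \beta_{I(\lambda)}$ is a bijection from $E$ to $E'$, and $x+\beta_S \in v+Z$ for all $x \in E$ and $S \subset I(\lambda)$. If $\emptyset \ne S \ne I(\lambda)$, then $\pair{\lambda}{x} < \pair{\lambda}{x+\beta_S} < \pair{\lambda}{x'}$, so $x + \beta_S \in E_0$. Now $C_{\lambda,x}$ belongs to $\cT$ and is built from the $P_{x+\beta_S}$. Hence, provided that $P_z \in \cT$ for all $z \in E_0$, we have $P_x \in \cT$ if and only if $P_{x'} \in \cT$. So the three sets in \eqref{eqn:three} impose the same condition on $\cT$.
\end{proof}

\begin{ex}
Let $G = {\bf GL}_2$ and $X = T^*\op{Hom}(k^m,k^2)$. Then $Z = [-\frac m2,\frac m2]^2$ and $\Lambda = (\frac12+\bZ)^2$, so a general translate of $Z$ contains an $m \times m$ block of points. If $v$ moves along the diagonal $M_\bR^W$, a row and a column enter at the same moment. On a nearby parallel line they enter one after the other. Each point of an entering column is then one end of a horizontal string of $m+1$ points whose other end is leaving, and the corresponding Koszul complex involves exactly the points of this string.
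\end{ex}

\subsection{Proof of Theorem~\ref{thm:main}: two directions to slide}

Write $\cM = \cM(\delta+\ol{\nabla})$. The statement depends on $\ell$ only through the set $\Xss(\ell)$, so by Lemma~\ref{lem:git}(a) we may assume that $\ell \in \Pic(BG)$. By Lemma~\ref{lem:nabla}, $\cM$ is generated by the $P_y$ with $y \in \Xi$, and $\Xi$ is a finite $W$-stable subset of the interior of $\delta+Z$.

If $Z$ has empty interior, then $\cM = 0$. In this case some nonzero $\lambda$ acts trivially on $X$, so $\Xss(\ell) = X^{\rm s}(\ell)$ forces $\Xss(\ell) = \emptyset$, and the theorem holds. So assume that $Z$ has nonempty interior. For all $v \in M_\bR$ close to $\delta$,
\begin{equation} \label{eqn:start}
\Xi \text{ is the set of regular points of } \Lambda \cap (v+Z),
\end{equation}
and hence the nonzero members of $\cP(v)$ are exactly our generators of $\cM$.

\medskip
\noindent \textit{Full faithfulness}:
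Choose $v$ general for $\ell$ and satisfying \eqref{eqn:start}. Fix $y \in \Xi$, and let $\cT$ be the triangulated subcategory of those $Q \in \Db(X/G)$ for which
\begin{equation} \label{eqn:res}
\RHom(P_y,Q) \to \RHom(\res P_y,\res Q)
\end{equation}
is an isomorphism. Full faithfulness can be checked on generators, so it suffices to show that $\cP(v) \subset \cT$.

The members of $\cP(v+n\ell)$ are those of $\cP(v)$ tensored with $k_{n\ell}$. By Lemma~\ref{lem:git}(c), we have $\cP(v+n\ell) \subset \cT$ for some integer $n > 0$. By Proposition~\ref{prop:slide}, it remains to verify $(*)$ on the segment from $v$ to $v+n\ell$.

Suppose that a point $v+t\ell$ of this segment lies on a wall. The wall does not contain $v$, so $t>0$ and there is a normal $\lambda$ with $\pair{\lambda}{\ell}<0$. Let $x \in \Lambda \cap (v+t\ell+F_\lambda)$. Since $Wy \subset \Xi \subset v+Z$, we have
\[
\pair{\lambda}{x} = t\pair{\lambda}{\ell} + \min_{z \in v+Z} \pair{\lambda}{z} < \pair{\lambda}{wy} \qquad \text{for all } w \in W.
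\]
So for $Q = C_{\lambda,x}$ the source of \eqref{eqn:res} vanishes by Proposition~\ref{prop:koszul}(c). The target vanishes by Proposition~\ref{prop:koszul}(b) and \eqref{eqn:ss}. Hence $C_{\lambda,x} \in \cT$, as required.

\medskip
\noindent \textit{Essential surjectivity}:
Assume that $\Xss(\ell) = X^{\rm s}(\ell)$. Since $\cM$ is idempotent complete and $\res$ is fully faithful on it, the essential image of $\cM$ is a thick subcategory. Now let $\cT \subset \Db(X/G)$ be the preimage of this subcategory under $\res$. Every wall has a normal $\lambda$ with $\pair{\lambda}{\ell} \le 0$, and then $\res C_{\lambda,x} = 0$ for all $x$, by Lemma~\ref{lem:git}(b) and Proposition~\ref{prop:koszul}(b). So $(*)$ holds on every segment.

Given $x \in \Lambda$, put $u = x-\delta$. The origin is interior to $Z=-Z$, so we can choose $v$ general for $u$ and so close to $\delta$ that \eqref{eqn:start} holds and $x \in v+u+Z$. Then $\cP(v) \subset \cT$, and Proposition~\ref{prop:slide} gives $P_x \in \cP(v+u) \subset \cT$.

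Thus $\cT$ contains $\cO_X \otimes U$ for every representation $U$. Any coherent sheaf on $X/G$ has a resolution by such bundles. Its $d$-th syzygy is a projective $k[X]$-module, and hence, $G$ being linearly reductive, an equivariant summand of such a bundle. So $\cT = \Db(X/G)$. Every coherent sheaf on $\Xss(\ell)/G$ extends to $X/G$, so the essential image of $\cM$ is all of $\Db(\Xss(\ell)/G)$.

\medskip
\noindent \textit{Disconnected groups}:
This reduction follows \cite[\S 3.3]{HLS}. Over $\ol{k}$, every component of $G$ meets the normalizer of $T$, and this normalizer preserves $\ell$ and $\delta+\ol{\nabla}$. Hence $G$ and $G^\circ$ have the same semistable locus, and both restriction and induction between $G$ and $G^\circ$ preserve the property of having all weights in $\delta+\ol{\nabla}$. The $G$-equivariant Ext groups are the $G/G^\circ$-invariants of the $G^\circ$-equivariant ones, so full faithfulness passes from $G^\circ$ to $G$.

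Finally, suppose that $\Xss(\ell)=X^{\rm s}(\ell)$. The map $q \colon \Xss(\ell)/G^\circ \to \Xss(\ell)/G$ is finite \'etale, so any $Q \in \Db(\Xss(\ell)/G)$ is a summand of $q_*q^*Q$. By the connected case, $q_*q^*Q$ lies in the thick subcategory generated by the bundles $q_*(\cO \otimes U) = \cO \otimes \op{Ind}_{G^\circ}^G U$, where the weights of $U$ lie in $\delta+\ol{\nabla}$. So $Q$ lies in the essential image of $\cM$, which is thick as before. \qed

\section{Derived equivalences and tilting bundles}

We finish by recording the two consequences drawn in \cite[Corollaries 4.1 and 4.2]{HLS}, now without the genericity hypothesis on $X$.

\begin{cor}
Let $X$ and $\delta$ be as in Theorem~\ref{thm:main}, and let $U_\delta$ be the sum of the irreducible representations of $G$ whose weights lie in $\delta+\ol{\nabla}$. If $\Xss(\ell) = X^{\rm s}(\ell)$, then $\cO \otimes U_\delta$ is a tilting generator of $\Db(\Xss(\ell)/G)$. For any two such parameters $\ell$ and $\ell'$, there is an equivalence $\Db(\Xss(\ell)/G) \simeq \Db(\Xss(\ell')/G)$ which identifies these generators.
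\end{cor}

\begin{proof}
The bundle $\cO_X \otimes U_\delta$ generates $\cM(\delta+\ol{\nabla})$, and it is projective as an equivariant sheaf. Now apply Theorem~\ref{thm:main} to $\ell$ and to $\ell'$.
\end{proof}

\end{document}
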